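# Dwork Cohomology and Injective Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of A. Dimca, F. Maaref, C. Sabbah and M. Saito which identifies Dwork cohomology with local cohomology for algebraic $\mathcal D$-Modules. On an injective resolution, the isomorphism is multiplication by $e^{-F}$.

## Introduction

Let $s$ be a section of the dual of a rank $r$ algebraic vector bundle $\pi:V\to X$, where $X$ is a smooth complex variety of dimension $n$. Write $F:V\to\mathbb A^1$ for the fiberwise linear function given by $s$, and put $Y=s^{-1}(0)_{\rm red}$. In a local trivialization with fiber coordinates $y_1,\dots,y_r$, we have
$$
s=(f_1,\dots,f_r),\qquad F=\textstyle\sum_i f_iy_i,\qquad Y=\{f_1=\dots=f_r=0\}.
$$
No condition is imposed on $s$ or on $Y$. If $N$ is a left $\mathcal D_V$-Module with connection $\nabla$, then $N_F$ stands for the same $\mathcal O_V$-Module with connection $\nabla+dF\wedge$.

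Cohomology twisted in this way originates with Dwork [4]. It was compared with de Rham cohomology by Katz [8] for smooth hypersurfaces, and by Adolphson and Sperber [1] for smooth affine complete intersections. The general statement is the main theorem of Dimca, Maaref, Sabbah and Saito [3, Theorem 0.2]:

**0.1. Theorem.** *For every bounded complex $M^\bullet$ of quasi-coherent left $\mathcal D_X$-Modules, there is a canonical isomorphism*
$$
\mathbf R\Gamma_YM^\bullet[r]\ \xrightarrow{\ \sim\ }\ \pi_+\big((\pi^*M^\bullet)_F\big)
$$
*in the derived category of left $\mathcal D_X$-Modules. It is functorial in $M^\bullet$.*

We know of three earlier proofs. The first, [3, 2.2], computes the Fourier transform of $\pi^*M^\bullet$, and then applies base change and Kashiwara's equivalence. The second, [3, 2.4], is the closest to ours. It constructs a morphism in Saito's category of differential complexes and splits $M^\bullet$ by the localization triangle. The part outside $Y$ is then treated with a Čech complex and the filtration by degree in $y$, and the part on $Y$ with another filtration. The third, by Baldassarri and D'Agnolo [2], deduces the theorem from Fourier inversion, base change, the projection formula and Kashiwara's equivalence.

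The proof below needs none of these tools and has no division into cases. It starts from Dwork's symbolic identity
$$
(\nabla+dF\wedge)\circ e^{-F}=e^{-F}\circ\nabla .
\tag{0.2}
$$
For a section $m$ of a quasi-coherent Module, the series $e^{-F}m$ is a polynomial in $y$ exactly when $m$ is supported in $Y$. So $\Gamma_Y$ is the zeroth cohomology of the twisted de Rham complex along the fibers. For an injective Module there is no higher cohomology, since this complex is then obtained by mapping a free resolution into an injective module. Hence, on an injective resolution of $M^\bullet$, the isomorphism (0.1) is the single global chain map $\eta\mapsto e^{-F}\pi^*\eta$.

The commutative algebra involved is known. The Koszul complex of the operators $\partial/\partial y_i+f_i$ appears in [1] and [3]. Letting new variables act as the $\partial/\partial y_i$ is Macaulay's device of inverse polynomials, which also underlies the Fourier transform. The injectivity of modules of inverse polynomials goes back to Northcott [10] and McKerrow [9]. Schenzel [11] showed that a Koszul complex on inverse polynomials computes Čech cohomology over a commutative ring, and Lemma (2.1) could be deduced from his result. We prove it directly. The contribution of this note is the observation that this lemma and (0.2) already give the global, $\mathcal D_X$-linear theorem.

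In §1 we state the textbook facts that are used, none of which involves $F$. Theorem (0.1) is proved in §2.

## 1. Review on Injective Modules and Direct Images

Unmarked tensor products of sheaves are taken over the structure sheaf.

**1.1.** *Torsion.* For an ideal $\mathfrak b$ of a commutative Noetherian ring $A$ and an $A$-module $J$, let $\Gamma_{\mathfrak b}J$ be the submodule of elements killed by a power of $\mathfrak b$. By [6, III, 3.2],
$$
J\ \text{injective}\quad\Longrightarrow\quad \Gamma_{\mathfrak b}J\ \text{injective}.
\tag{1.1.1}
$$
Indeed, a homomorphism from an ideal $\mathfrak c$ to $\Gamma_{\mathfrak b}J$ kills some $\mathfrak b^k\mathfrak c$, and hence some $\mathfrak b^l\cap\mathfrak c$ by the Artin–Rees lemma. So it extends to a homomorphism $A/\mathfrak b^l\to J$, whose image lies in $\Gamma_{\mathfrak b}J$. Baer's criterion gives the assertion.

Let $E$ be a quasi-coherent left $\mathcal D_X$-Module. Its sections supported in $Y$ form a quasi-coherent $\mathcal D_X$-submodule $\Gamma_YE$. On an affine open set $U$ where $s=(f_1,\dots,f_r)$, we have $(\Gamma_YE)(U)=\Gamma_{\mathfrak a}(E(U))$, where $\mathfrak a$ is the ideal generated by the $f_i$.

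**1.2.** *Resolutions.* The category of quasi-coherent left $\mathcal D_X$-Modules has enough injectives [7, 1.4.14]. An injective object $I$ has the following properties:
$$
I\ \text{is flasque, and } I(U)\text{ is an injective }\mathcal O_X(U)\text{-module for every affine open }U.
\tag{1.2.1}
$$
Indeed, $\operatorname{Hom}_{\mathcal O_X}(-,I)=\operatorname{Hom}_{\mathcal D_X}(\mathcal D_X\otimes-,I)$ is exact on quasi-coherent $\mathcal O_X$-Modules. On a Noetherian scheme, every quasi-coherent Module embeds in a quasi-coherent one which is injective among all $\mathcal O_X$-Modules [5, II, 7.18]. For $I$ this embedding splits. So $I$ is an injective $\mathcal O_X$-Module, which implies (1.2.1); see [6, III, 2.4 and 6.1].

**1.3.** *Direct images.* For a left $\mathcal D$-Module $N$ on a smooth variety $Z$, let $\mathrm{DR}_Z(N)=(\Omega_Z^\bullet\otimes N,\nabla)$, starting in degree $0$. For a complex of Modules we take the total complex.

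Let $g:Z\to X$ be an affine morphism, and $N^\bullet$ a bounded below complex of quasi-coherent left $\mathcal D_Z$-Modules. The usual de Rham formula for the direct image is
$$
\omega_X\otimes g_+N^\bullet=g_*\mathrm{DR}_Z(N^\bullet\otimes g^*\mathcal D_X)[\dim Z]
\tag{1.3.1}
$$
in the derived category of right $\mathcal D_X$-Modules. Here $N^\bullet\otimes g^*\mathcal D_X$ carries the tensor product connection, $\mathcal D_X$ acts by right multiplication on the last factor, and $\omega_X\otimes-$ is the equivalence from left to right Modules.

To recall why, note that the left side is by definition $\mathbf Rg_*$ of
$$
(\omega_Z\otimes N^\bullet)\otimes^{\mathbf L}_{\mathcal D_Z}g^*\mathcal D_X=\omega_Z\otimes^{\mathbf L}_{\mathcal D_Z}(N^\bullet\otimes g^*\mathcal D_X).
$$
One replaces $\omega_Z$ by its locally free resolution $\mathrm{DR}_Z(\mathcal D_Z)[\dim Z]$; see [7, 1.2.11 and 1.5.27]. The resulting terms are quasi-coherent and $g$ is affine, so $g_*$ computes $\mathbf Rg_*$. We use (1.3.1) only for $g=\pi$ and $g=\mathrm{id}_X$.

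## 2. Dwork Complex of an Injective Module

**2.1. Lemma.** *Let $R$ be a commutative Noetherian $\mathbb Q$-algebra, $\mathfrak a=(f_1,\dots,f_r)$ an ideal, and $J$ an injective $R$-module. Put $F=\sum_if_iy_i$, and let $K^\bullet(J)$ be the Koszul complex*
$$
K^q(J)=\bigoplus_{i_1<\dots<i_q}J[y_1,\dots,y_r]\,dy_{i_1}\wedge\dots\wedge dy_{i_q}
$$
*with differential $\sum_i(\partial/\partial y_i+f_i)\,dy_i\wedge$. Then $m\mapsto e^{-F}m$ is a quasi-isomorphism $\Gamma_{\mathfrak a}J\to K^\bullet(J)$.*

*Proof.* A series $\sum_\nu m_\nu y^\nu/\nu!\in J[[y]]$ is killed by all the $\partial/\partial y_i+f_i$ if and only if $m_\nu=(-f)^\nu m_0$ for every $\nu\in\mathbb N^r$, that is, if and only if it equals $e^{-F}m_0$. This series is a polynomial exactly when $m_0\in\Gamma_{\mathfrak a}J$. So the map is an isomorphism onto $H^0K^\bullet(J)$.

Let $A=R[t_1,\dots,t_r]$ act on $J[[y]]$ by $t_i=\partial/\partial y_i$. Then
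$$
\operatorname{Hom}_R(A,J)\to J[[y]],\qquad u\mapsto\textstyle\sum_\nu u(t^\nu)\,y^\nu/\nu!
$$
is an isomorphism of $A$-modules. Hence $J[[y]]$ is injective over $A$, because $\operatorname{Hom}_A(-,\operatorname{Hom}_R(A,J))=\operatorname{Hom}_R(-,J)$. By (1.1.1), so is
$$
J[y]=\Gamma_{(t_1,\dots,t_r)}J[[y]].
$$
The elements $t_i+f_i$ are again polynomial variables of $A$ over $R$, so their Koszul chain complex $L_\bullet$ is a free resolution of $A/(t_1+f_1,\dots,t_r+f_r)$. Therefore $K^\bullet(J)=\operatorname{Hom}_A(L_\bullet,J[y])$ is exact in positive degrees. $\square$

**2.2.** *Proof of* (0.1). For a quasi-coherent left $\mathcal D_X$-Module $E$, define
$$
\varepsilon_E:\mathrm{DR}_X(\Gamma_YE)\to\pi_*\mathrm{DR}_V\big((\pi^*E)_F\big),\qquad
\eta\mapsto e^{-F}\pi^*\eta=\sum_{k\ge0}\frac{(-F)^k}{k!}\,\pi^*\eta .
\tag{2.2.1}
$$
The sum is finite locally on $X$, because $\eta$ is locally killed by a power of $(f_1,\dots,f_r)$. Differentiating term by term gives (0.2), so $\varepsilon_E$ is a morphism of complexes. It is functorial in $E$ and commutes with restriction to open subsets of $X$.

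Take $E=I\otimes\mathcal D_X$ with the tensor product connection, where $I$ is injective as in (1.2). Right multiplication by a local section of $\mathcal D_X$ is an endomorphism of the left Module $E$. So $\varepsilon_E$ is right $\mathcal D_X$-linear by functoriality.

We check that $\varepsilon_E$ is a quasi-isomorphism on sections over any affine open set $U=\operatorname{Spec}R$ which has local coordinates and over which $V$ is trivial. The $R$-module $J=E(U)$ is a direct sum of copies of $I(U)$. It is injective by (1.2.1), since $R$ is Noetherian. On $U$, the map (2.2.1) reads
$$
\bigoplus_p\Omega_X^p(U)\otimes_R\Gamma_{\mathfrak a}J\ \longrightarrow\ \bigoplus_{p,q}\Omega_X^p(U)\otimes_RK^q(J).
$$
The differential of the source raises $p$. That of the target is, up to sign, the differential of $K^\bullet(J)$, plus the term $\nabla_E+\sum_iy_i\,df_i\wedge$, which raises $p$. For the finite decreasing filtration by $p$, the graded pieces of $\varepsilon_E$ are thus the map of (2.1) tensored with the free modules $\Omega_X^p(U)$. So $\varepsilon_E$ is a quasi-isomorphism.

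Now choose a bounded below injective resolution $M^\bullet\to I^\bullet$ in the category of quasi-coherent left $\mathcal D_X$-Modules. The complex $\Gamma_YI^\bullet$ represents $\mathbf R\Gamma_YM^\bullet$, because the $I^j$ are flasque. The complex $(\pi^*I^\bullet)_F$ is a resolution of $(\pi^*M^\bullet)_F$, because $\pi$ is flat. For $E^\bullet=I^\bullet\otimes\mathcal D_X$ we have
$$
\Gamma_YE^\bullet=(\Gamma_YI^\bullet)\otimes\mathcal D_X,\qquad(\pi^*E^\bullet)_F=(\pi^*I^\bullet)_F\otimes\pi^*\mathcal D_X .
$$
As de Rham complexes have finite length, the $\varepsilon_{E^j}$ give a quasi-isomorphism of total complexes of right $\mathcal D_X$-Modules
$$
\mathrm{DR}_X\big((\Gamma_YI^\bullet)\otimes\mathcal D_X\big)[n+r]\ \longrightarrow\ \pi_*\mathrm{DR}_V\big((\pi^*I^\bullet)_F\otimes\pi^*\mathcal D_X\big)[n+r].
\tag{2.2.2}
$$
By (1.3.1) for $\mathrm{id}_X$ and for $\pi$, its source is $\omega_X\otimes\mathbf R\Gamma_YM^\bullet[r]$ and its target is $\omega_X\otimes\pi_+((\pi^*M^\bullet)_F)$. Returning to left Modules, we obtain the isomorphism (0.1).

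The only choice in the definition of (2.2.2) is that of $I^\bullet$. Morphisms lift to injective resolutions uniquely up to homotopy, so the isomorphism is canonical and functorial. $\square$

**2.3.** *Remarks.* (i) The proof applies unchanged to bounded below complexes, and over any field of characteristic zero.

(ii) The isomorphism obtained is that of the second proof in [3]. The morphism [3, (2.4.1)] is the restriction $z^*$ of forms to the zero section $z:X\to V$. The isomorphism there is defined by inverting $z^*$ for Modules supported in $Y$, and then applying $\mathbf R\Gamma_YM^\bullet\to M^\bullet$. Since $F\circ z=0$, we have $z^*\circ\varepsilon_{\Gamma_YE}=\mathrm{id}$. Moreover, $\varepsilon_E$ is $\varepsilon_{\Gamma_YE}$ followed by the map induced by $\Gamma_YE\subset E$. So the two isomorphisms agree, and (2.2.2) can be used in the applications [3, 0.3 and 0.4], which are not reproved here.
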